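# Unbounded enhancement of glass order by an artificial gauge field in the disordered Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study glass order in the two-dimensional disordered Bose-Hubbard model with an artificial gauge field, in the thermodynamic limit and without a mean-field approximation. For any rational flux $\alpha$, filling $\rho$, nonzero disorder $D/U$ and temperature $T/U$, we prove that the Edwards-Anderson order parameter tends to $(\beta_\alpha-1)\rho^2$ as $J/U\to\infty$. Here $\beta_\alpha$ is the Abrikosov ratio of the Hofstadter band edge. The limit vanishes without the field, is positive for $0<\alpha\le1/4$, and equals $\rho^2/6$ at $\alpha=1/4$. In a weak field and at large hopping, the order parameter exceeds $0.15\rho^2$ while the superfluid fraction is arbitrarily small. The field therefore makes the domain that meets the numerical criteria for a Bose glass unbounded. We do not prove that this domain is insulating.

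## I. INTRODUCTION

Bosons in an optical lattice are a superfluid (SF) when the hopping $J$ dominates the repulsion $U$, and form a Mott insulator at integer filling in the opposite limit. Disorder inserts a compressible insulator, the Bose glass (BG), between these phases [1,2]. The disordered Bose-Hubbard model (DBHM) is the standard setting for this competition.

Local properties of the DBHM have been examined through percolation of SF clusters [3], real-space dynamical mean-field theory [4] and finite-temperature calculations [5]. A common diagnostic is the Edwards-Anderson order parameter (EAOP) $q_{\rm EA}$, the variance of the local density over disorder realizations [6]. It has been measured with a quantum gas microscope [7]. That work also stresses that a disordered SF has a nonzero EAOP, so a measure of coherence is needed as well.

Pal, Bai, Bandyopadhyay, Suthar and Angom [8] added an artificial gauge field to the DBHM. With Gutzwiller theories on a $12\times12$ lattice, they found that the field enlarges the region of large EAOP. At $D/U=0.6$, a flux of $1/4$ moves its edge from $J/U\approx0.02$ to about $0.03$. They could not use the stiffness at nonzero flux. To our knowledge the enhancement has not been established beyond mean-field theory.

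In the present work we prove it for the full quantum model at large hopping, where we obtain the EAOP exactly. Without the field the EAOP tends to zero. For $0<\alpha\le1/4$ it tends to a positive constant that is independent of the disorder strength, so the enhancement factor diverges. We also bound the stiffness in the presence of the field. The mechanism is the freezing of a vortex pattern by the disorder, as in a vortex glass [9].

The closest analytical work is the Bogoliubov theory of the clean model by Powell, Barnett, Sensarma and Das Sarma [10]. The band-edge minimization that appears below, and its optimal patterns at simple fluxes, are already found there. Mean-field limits of rotating gases have been derived rigorously for trapped systems [11]. Our use of convexity in the random potential follows Refs. [12]. The new step is a bound on density fluctuations that is uniform in both the hopping and the volume.

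Section II introduces the model and proves this bound. Sections III and IV describe the band edge and the order parameters. Section V contains the results, and Section VI concludes. The one-particle calculations are in the Appendix.

## II. MODEL AND VARIATIONAL METHOD

Let $x=(x_1,x_2)$ label the sites of an $L\times L$ torus. The flux per plaquette is $\alpha=p/q\in[0,1/2]$, in lowest terms, with $q$ dividing $L$. We put $\Phi=2\pi\alpha$ and define the Landau-gauge hopping operators

$$(u\phi)(x)=e^{i\Phi x_2}\phi(x+e_1),\qquad (v\phi)(x)=\phi(x+e_2),\qquad vu=e^{i\Phi}uv .$$

Let $\lambda$ be the largest eigenvalue of $h=u+u^\dagger+v+v^\dagger$, and let $K=\lambda-h\ge0$. With $\Gamma(A)=\sum_{x,y}A_{xy}b_x^\dagger b_y$ and $n_x=b_x^\dagger b_x$, the Hamiltonian is

$$H=J\,\Gamma(K)+\sum_x\Big[\frac U2n_x(n_x-1)+(\epsilon_x-\mu)n_x\Big].\tag{1}$$

Thus $\mu$ is measured from the bottom of the clean band. The $\epsilon_x$ are independent and uniform on $[-D,D]$, with $D>0$. The occupations are not truncated.

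We write $\omega$ for the Gibbs state at temperature $T$ ($k_B=1$), $\langle\cdot\rangle$ for its expectation, and $F$ for its grand-canonical free energy. At $T=0$, $\omega$ is the uniform mixture of ground states. The disorder average is $\mathbb E$, and $m_x=\langle n_x\rangle$. We choose $\mu$ so that $\mathbb E m_x=\rho>0$. This is possible at $T=0$ too, since the disorder has a density and so $\mathbb Em_x$ is continuous in $\mu$.

Throughout, $\rho,U,D,T$ are fixed, and $C$ denotes constants that depend only on them. For an operator $X$ we write $|X|^2=X^\dagger X$.

The magnetic translations $\phi(x)\mapsto\phi(x+e_1)$ and $\phi(x)\mapsto e^{i\Phi x_1}\phi(x+e_2)$ commute with $u$ and $v$. Hence $(\epsilon_x,m_x)$ is a stationary random field. Put $\nu(A)=L^{-2}\mathbb E\langle\Gamma(A)\rangle$. For any polynomial $A$ in $u,v$ and their adjoints, $\mathbb E\langle|(Ab)_x|^2\rangle=\nu(A^\dagger A)$ at every site.

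Finally, with $[\,\cdot\,]$ denoting the average over sites, the Abrikosov ratio of the band edge is

$$\beta_\alpha=\min_{0\ne\phi\in\ker K}\frac{[\,|\phi|^4]}{[\,|\phi|^2]^2}.\tag{2}$$

Section III shows that it is independent of $L$ and lies in $[1,2]$.

### A. Energy bounds

Let $Y=\langle n_0(n_0-1)\rangle$, and let $s$ be the mean entropy per site. As a trial state take the coherent state of density $\rho'$ built on a minimizer of (2). Its disorder energy averages to zero. Thus, for every $\rho'>0$,

$$J\nu(K)+\frac U2\mathbb EY+\mathbb E\,\epsilon_0m_0-Ts-\mu\rho\;\le\;\frac U2\beta_\alpha\rho'^2-\mu\rho'.\tag{3}$$

We have $|\mathbb E\epsilon_0m_0|\le D\rho$. Subadditivity and concavity give $s\le\sigma(\rho)$, where $\sigma(n)=(n+1)\ln(n+1)-n\ln n$. The choices $\rho'=\rho$ and $\rho'=2\rho$ in (3) then yield

$$J\nu(K)\le C,\qquad\mathbb E\langle n_x^2\rangle\le C,\qquad\mu\le C.\tag{4}$$

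### B. Freezing of the local density

Let $S$ be a set of $M$ sites. Define

$$w_y=w(\epsilon_y)=\frac{D^2-\epsilon_y^2}{2D},\qquad W=\sum_{y\in S}w_y,\qquad X=\frac1W\sum_{y\in S}w_yn_y .$$

**Lemma 1.** *As $M\to\infty$, $\langle X^2\rangle-\langle X\rangle^2\to0$ in probability, uniformly in $J$, $L$, $\alpha$ and $S$.*

The idea is that removing one boson costs a bounded energy and favours configurations of high density. If $X$ fluctuated, a small change of the potential would then lower the free energy by too much.

*Proof.* Put $t=M^{-3/4}$, and replace $\epsilon_y$ by $\epsilon_y'=\epsilon_y-tw_y$ on $S$. The new Hamiltonian is $H-tWX$, with free energy $F'$.

*Step 1: the change of potential.* Set $\Delta=F-tW\langle X\rangle-F'$. Using each of the two Gibbs states as a trial state for the other Hamiltonian gives

$$0\le\Delta\le t\sum_{y\in S}w(\epsilon_y)\,\{m_y(\epsilon')-m_y(\epsilon)\}.$$

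The map $\epsilon\mapsto\epsilon-tw(\epsilon)$ is a bijection of $[-D,D]$ with derivative $1+t\epsilon/D$. The law of $\epsilon'$ therefore has a density $g$ relative to that of $\epsilon$. For $t\le1/2$,

$$\mathbb Eg^2=\big(\mathbb E(1+t\epsilon_0/D)^{-1}\big)^M\le(1+t^2)^M,$$

so that $\mathbb E(g-1)^2\le Ct^2M$. Also $w(\epsilon_y)\le w(\epsilon'_y)+tD/2$. By (4) and the Cauchy-Schwarz inequality,

$$\mathbb E\Delta\le t\sum_{y\in S}\Big\{\mathbb E\big((g-1)w_ym_y\big)+\frac{tD}2\mathbb E(gm_y)\Big\}\le Ct^2M^{3/2}=C .$$

*Step 2: removal of a boson.* Let $\omega_y=b_y\omega b_y^\dagger/m_y$. Write its free energy with respect to $H$ as $F+\delta_y/m_y$, with $\delta_y\ge0$. (If $m_y=0$, put $\delta_y=0$.)

The state $\tilde\omega=\omega^{1/2}n_y\omega^{1/2}/m_y$ has the same nonzero eigenvalues as $\omega_y$. Since $\omega$ commutes with $H$, the energy of $\omega_y$ exceeds that of $\tilde\omega$ by $\langle b_y^\dagger[H,b_y]\rangle/m_y$. The free energy of $\tilde\omega$ is $F+TS(\tilde\omega\|\omega)$, where $S(\cdot\|\cdot)$ is the relative entropy. At $T=0$ it is simply $F$.

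Let $\Pi_k$ project on $n_y=k$, and let $\pi_k=\langle\Pi_k\rangle$. The channel $k\mapsto\omega^{1/2}\Pi_k\omega^{1/2}/\pi_k$ maps the distributions $k\pi_k/m_y$ and $\pi_k$ to $\tilde\omega$ and $\omega$. Relative entropy does not increase under a channel [13], so

$$m_yS(\tilde\omega\|\omega)\le\langle n_y\ln(n_y/m_y)\rangle\le\langle n_y^2\rangle+1 .$$

Moreover,

$$\mathbb E\langle b_y^\dagger[H,b_y]\rangle=-J\nu(K)-U\mathbb EY-\mathbb E\epsilon_0m_0+\mu\rho\le(\mu+D)\rho .$$

By (4), $\mathbb E\delta_y\le C$.

*Step 3: comparison.* Using $\omega_y$ as a trial state for $H-tWX$ gives

$$tW\big(\langle b_y^\dagger Xb_y\rangle-m_y\langle X\rangle\big)\le\delta_y+m_y\Delta .$$

Multiply by $w_y/W$, sum over $S$, and use $b_y^\dagger Xb_y=n_yX-(w_y/W)n_y$. The result is

$$\langle X^2\rangle-\langle X\rangle^2\le\frac1{tW^2}\sum_{y\in S}w_y(\delta_y+m_y\Delta)+\frac1{W^2}\sum_{y\in S}w_y^2m_y .$$

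Here $W/M\to D/3$ in probability. The nonnegative variables $\Delta$, $M^{-1}\sum\delta_y$ and $M^{-1}\sum m_y$ have bounded means. The right side is therefore $O(M^{-1/4})$ in probability. ∎

### C. Classical field

For a given disorder, let $\zeta=(\zeta_x)$ be a random complex field with the Husimi distribution of $\omega$. Its moments are the antinormally ordered moments of the $b_x$. For $A=\sum a_yb_y$, $\zeta(a)=\sum a_y\zeta_y$ and $\hbar=\sum|a_y|^2$, this means

$$\begin{aligned}\mathbb E_\zeta|\zeta(a)|^2&=\langle A^\dagger A\rangle+\hbar,\\ \mathbb E_\zeta|\zeta(a)|^4&=\langle A^{\dagger2}A^2\rangle+4\hbar\langle A^\dagger A\rangle+2\hbar^2 .\end{aligned}\tag{5}$$

Consider a sequence of models with $L\to\infty$. For a fixed integer $\ell$, put

$$S_x=\{x+\ell(i,j):0\le i,j<R\},\qquad\phi^R_x=R^{-2}\sum_{y\in S_x}\zeta_y .$$

**Lemma 2.** *Suppose that, for each fixed $R$,*

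$$\max_{y\in S_x}\mathbb E\langle|b_y-b_x|^2\rangle\to0\tag{6}$$

*along the sequence. Then $|\phi_x^R|^2-m_x\to0$ in probability, when $R\to\infty$ after the limit along the sequence.*

*Proof.* Take $S=S_x$ and $a_y=w_y/W$. The Cauchy-Schwarz inequality gives $A^\dagger A\le X$ and

$$A^{\dagger2}A^2\le A^\dagger XA\le\sum_ya_yb_y^\dagger Xb_y\le X^2 .$$

By (6), both $\langle A^\dagger A\rangle$ and $\langle X\rangle$ differ from $m_x$ by $o(1)$ in mean. Also $\hbar=O(R^{-2})$ in probability. By (5) and Lemma 1, the conditional variance of $|\zeta(a)|^2$ tends to zero in probability, while its conditional mean approaches $m_x$.

The coefficients of $\zeta(a)-\phi^R_x$ sum to zero, and their squares sum to $O(R^{-2})$. This difference thus tends to zero in probability, by (5) and (6). ∎

## III. ARTIFICIAL GAUGE FIELD

The operators $u^q$ and $v^q$ are translations by $q$ sites, and they commute with $u$ and $v$. In the Bloch sector $u^q=e^{ik_1}$, $v^q=e^{ik_2}$, the operator $h$ reduces to copies of a $q\times q$ matrix. Chambers' relation [14] states that its characteristic polynomial is $P(E)-2\cos k_1-2\cos k_2$, with $P$ monic and independent of $k$. The largest eigenvalue is therefore attained only at $k=0$.

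By the Perron-Frobenius theorem, $\ker K$ then consists of the $q$-periodic functions

$$\phi(x)=\sum_{j=0}^{q-1}c_j\,e^{i\Phi jx_1}\,\psi_{x_2+j}.\tag{7}$$

Here $\psi$ is the positive, even, $q$-periodic solution of

$$\psi_{y+1}+\psi_{y-1}+2\cos(\Phi y)\,\psi_y=\lambda\psi_y,\qquad\sum_{y=0}^{q-1}\psi_y^2=1 .\tag{8}$$

For independent standard complex Gaussian $c_j$, the second and fourth moments of $|\phi(x)|$ are $1$ and $2$. Jensen's inequality then gives $\beta_\alpha\le2$.

We need two further facts. Let $A$ be a self-adjoint polynomial in $u,v$ and their adjoints, with expectation $A_0$ in the state $\psi_{x_2}$. Its Bloch matrices are continuous in $k$, and those of $K$ have no null vector other than $\psi$ at $k=0$. By compactness, for each $\eta>0$ there is a constant $C_\eta$, depending on $A$ and $\alpha$ but not on $L$, such that

$$A\le A_0+\eta+C_\eta K .\tag{9}$$

Next, $\lambda$ is an upper bound for the operator in (8) on $\ell^2(\mathbb Z)$, even when the cosine is centred at an arbitrary real $y_0$. Test it on $e^{-\Phi(y-y_0)^2/2}$, and integrate the quadratic form and the squared norm over $y_0\in[0,1]$. The sums become Gaussian integrals, and give

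$$\lambda\ge4e^{-\Phi/4}\ge4-\Phi .\tag{10}$$

The following values are derived in the Appendix.

**Proposition.** *One has $\beta_0=\beta_{1/2}=1$, $\beta_{1/3}=(6-\sqrt3)/4$ and $\beta_{1/4}=7/6$. Moreover, $\beta_\alpha>1$ for every rational $0<\alpha\le1/4$.*

## IV. CHARACTERIZATION OF STATES

### A. Superfluid stiffness and compressibility

Impose a twist by replacing $v$ with $e^{i\varphi}v$, and call the resulting free energy $F(\varphi)$. We measure the stiffness by the superfluid fraction

$$f_s=\frac{\mathbb E\max\{F''(0),0\}}{2J\rho L^2}.$$

If necessary, $F''(0)$ is understood as the upper limit of the symmetric second difference quotient. An ideal condensate at zero flux has $f_s=1$. The positive part prevents cancellations between samples. The compressibility is $\kappa=\partial\rho/\partial\mu$.

Our bound on $f_s$ is Leggett's variational argument [15], with a phase that depends on the operator $u$ instead of the position.

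**Lemma 3.** *Let $\chi$ be a real trigonometric polynomial on the unit circle, and let $\|\chi\|_1$ be the sum of the moduli of its coefficients. Put $\theta(z)=1+\chi(z)-\chi(e^{i\Phi}z)$. If $Z\ge0$ and $\theta(u)^2v+v^\dagger\theta(u)^2\le Z$, then*

$$f_s\le\frac{\nu(Z)}{2\rho}+\frac{C\|\chi\|_1^2}{J}.\tag{11}$$

*Proof.* Let $G=\Gamma(\chi(u))$, and use $e^{-i\varphi G}\omega e^{i\varphi G}$ as a trial state. It has the same entropy as $\omega$. The conjugation leaves $u$ unchanged and turns $e^{i\varphi}v$ into $e^{i\varphi\theta(u)}v$. Hence

$$F''(0)\le J\langle\Gamma(Z)\rangle+|\langle[G,[G,H_0]]\rangle|,$$

where $H_0$ is the on-site part of (1). The term in $\mu$ commutes with $G$. The double commutator is a sum of normally ordered quadratic and quartic monomials, with total coefficient at most $C\|\chi\|_1^2L^2$. Each monomial has mean absolute expectation at most $C$, by (4) and the Cauchy-Schwarz inequality. ∎

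### B. Edwards-Anderson order parameter

We use the same EAOP as Ref. [8],

$$q_{\rm EA}=\mathbb Em_0^2-\rho^2 .$$

There the BG has $q_{\rm EA}$ of order $10^{-1}$, against $10^{-3}$ in the SF. Its stiffness is required to be below $10^{-2}$, against order one in the SF. These are the two numerical criteria to which we refer. For $D=0$, translation invariance gives $q_{\rm EA}=0$ at every flux.

## V. RESULTS AND DISCUSSIONS

### A. Fixed flux

**Theorem 1.** *Fix a rational flux $\alpha$, together with $\rho>0$, $U>0$, $D>0$ and $T\ge0$. Let $J\to\infty$ and $L\to\infty$, at arbitrary relative rates. Then*

$$q_{\rm EA}\to(\beta_\alpha-1)\rho^2,\qquad\mu\to\beta_\alpha U\rho,\qquad\limsup f_s\le\frac{q^2}{\sum_{y=0}^{q-1}(\psi_y\psi_{y+1})^{-1}} .$$

The limit of $\mu$ says that the compressibility, averaged between any two fillings, tends to $1/(\beta_\alpha U)$.

*Proof.* By (4), $\nu(K)\to0$. Applying (9) to $|1-u^q|^2+|1-v^q|^2$ gives

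$$\mathbb E\langle|b_{x+qe_i}-b_x|^2\rangle\to0,\qquad i=1,2 .\tag{12}$$

Thus (6) holds with $\ell=q$.

*Lower bound on the EAOP.* Since $K$ commutes with translations by $q$, and $K^2\le8K$, Eq. (5) gives

$$\mathbb E|(K\phi^R)_x|^2\le8\nu(K)+64R^{-2},\qquad\mathbb E|\phi^R_{x+qe_i}-\phi^R_x|^2\le o(1)+4R^{-2}.$$

Let $R\to\infty$ sufficiently slowly. The variables $\phi^R_x$ have bounded second moments, so any subsequence has a further subsequence along which the field converges in law. The limit $\phi$ is a random function of the form (7).

By Lemma 2, $(m_x)$ converges in law to $(|\phi_x|^2)$. By (4), $m_x$ is uniformly integrable, so $\mathbb E[\,|\phi|^2]=\rho$. Stationarity, Fatou's lemma and Jensen's inequality now give

$$\liminf\mathbb Em_0^2\ge\mathbb E[\,|\phi|^4]\ge\beta_\alpha\,\mathbb E\big([\,|\phi|^2]^2\big)\ge\beta_\alpha\rho^2 .\tag{13}$$

*Upper bound on the EAOP.* We estimate three terms of (3).

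(a) *The disorder energy vanishes.* By (12), $m_0-m_y\to0$ in mean for each fixed $y\in q\mathbb Z^2$. By stationarity, $\mathbb E\epsilon_0m_0=\mathbb E\epsilon_{-y}m_0+o(1)$. Averaging over $y\in S_0$ bounds its modulus by $C/R+o(1)$. Hence $\mathbb E\epsilon_0m_0\to0$.

(b) *The entropy vanishes.* Let $\rho_k$ be the mean occupation of the plane wave $k$, so that $s\le L^{-2}\sum_k\sigma(\rho_k)$. For large $L$, the modes with $|1-e^{iqk_1}|^2+|1-e^{iqk_2}|^2<\eta$ form a fraction at most $C\eta$ of all modes. By (12), the remaining modes hold $o(L^2)$ particles. Concavity gives $s\le C\eta\,\sigma(\rho/C\eta)+o(1)$. Letting $\eta\to0$ shows that $s\to0$.

(c) *The interaction controls $m_0^2$.* Let $A=R^{-2}\sum_{y\in S_0}b_y$ and $N=\sum_{y\in S_0}n_y$. For a cutoff $N_0$, put $\xi=\mathbf 1_{N\le N_0}\omega^{1/2}$. In the Hilbert-Schmidt norm,

$$\begin{aligned}
\sqrt Y&\ge\|b_0^2\xi\|\ge\|A^2\xi\|-2\sqrt{N_0}\,\|(b_0-A)\omega^{1/2}\|,\\
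\|A^2\xi\|^2&\ge\|A\xi\|^4-R^{-2}\|A\xi\|^2,\\
0&\le\langle A^\dagger A\rangle-\|A\xi\|^2\le R^{-2}\langle N^2\rangle/N_0 .
\end{aligned}$$

The first line uses $b_0^2-A^2=(b_0+A)(b_0-A)$. The second uses $[A,A^\dagger]=R^{-2}$ and $\|\xi\|\le1$. The third uses $A^\dagger A\le R^{-2}N$.

Take the limit of the theorem, then $N_0\to\infty$, then $R\to\infty$. By (4) and (12), $\max\{m_0^2-Y,0\}\to0$ in probability. This variable is at most $m_0$, because $Y\ge m_0^2-m_0$, so it also tends to zero in mean.

Inserting (a)-(c) in (3) gives

$$\frac U2\mathbb Em_0^2-\mu\rho\le\frac U2\beta_\alpha\rho'^2-\mu\rho'+o(1).\tag{14}$$

For $\rho'=\rho$, this and (13) prove the limit of $q_{\rm EA}$. Then (14) becomes $\mu(\rho'-\rho)\le\frac U2\beta_\alpha(\rho'^2-\rho^2)+o(1)$. Letting $\rho'$ approach $\rho$ from either side proves the limit of $\mu$.

*Stiffness.* Put $\Sigma=\sum_{y=0}^{q-1}(\psi_y\psi_{y+1})^{-1}$ and $\theta_y=q/(\Sigma\psi_y\psi_{y+1})$. The $\theta_y$ have mean one. The recursion $\chi(e^{i\Phi(y+1)})=\chi(e^{i\Phi y})+1-\theta_y$ therefore has a periodic solution, which we interpolate by a real trigonometric polynomial.

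The expectation of $\theta(u)^2v+v^\dagger\theta(u)^2$ in $\psi$ is $2\sum_y\theta_y^2\psi_y\psi_{y+1}=2q^2/\Sigma$. By (9), Lemma 3 applies with $Z=2q^2/\Sigma+\eta+C_\eta K$. Letting $J\to\infty$ and then $\eta\to0$ completes the proof. ∎

**Table I.** Limits at large hopping. They hold at every filling and temperature, and for every $D>0$.

| Flux $\alpha$ | Limit of $q_{\rm EA}/\rho^2$ | Upper bound on $\limsup f_s$ |
|---|---|---|
| $0$ | $0$ | $1$ |
| $1/12$ | positive | $10^{-3}$ |
| $1/4$ | $1/6$ | $\sqrt2/4$ |
| $1/3$ | $(2-\sqrt3)/4\approx0.067$ | $3(\sqrt3-1)/4$ |
| $1/2$ | $0$ | $1/\sqrt2$ |

At unit filling and $\alpha=1/4$, the limit $1/6$ has the size that Ref. [8] finds inside the BG. Here it is produced by arbitrarily weak disorder. At $J/U=0.02$, Ref. [8] found that the EAOP grows with $\alpha$. Table I shows that this trend does not persist at large hopping, where the effect disappears at half a flux quantum.

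### B. Weak flux

Theorem 1 is not uniform in $\alpha$. The next result shows that in a weak field the glass order is already present when $\alpha J\gg U$.

**Theorem 2.** *Fix $\rho,U,D,T$ as above. Along any sequence with $\alpha\to0$ and $\alpha J/U\to\infty$, and for any admissible $L$,*

$$\liminf q_{\rm EA}\ge\frac{7-\sqrt{33}}8\,\rho^2>0.1569\,\rho^2 .$$

*Moreover, for all $\alpha>0$, $J$ and $L$,*

$$f_s\le C\Big(\alpha+\frac U{J\alpha^2}\Big).$$

*Proof.* We first show that the classical field lies in the lowest Landau level. Note that $L\ge1/\alpha$, so the torus is large on the scale $\Phi^{-1/2}$. By (4) and (10),

$$\nu(|1-u|^2)+\nu(|1-v|^2)=\nu(4-h)\le\Phi\rho\,\{1+o(1)\}.\tag{15}$$

In a region $|x|=O(\Phi^{-1/2})$ the phase in $u$ is $O(\sqrt\Phi)$. There (15) gives

$$\mathbb E\langle|b_x-b_y|^2\rangle=O(\Phi|x-y|^2).\tag{16}$$

In particular, (6) holds with $\ell=1$.

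Put $P_1=(u-u^\dagger)/2i$, $P_2=(v-v^\dagger)/2i$ and $Q=P_1+iP_2$. Then $P_1^2+P_2^2\le4-h$. The relation $vu=e^{i\Phi}uv$ gives

$$i[P_1,P_2]=-\frac\Phi4(u+u^\dagger)(v+v^\dagger)+O(\Phi^2).$$

By (15), $\nu(i[P_1,P_2])=-\Phi\rho\{1+o(1)\}$. Hence $\nu(Q^\dagger Q)=o(\Phi)$.

Regard $\zeta$ as a piecewise constant function of $z=\sqrt\Phi\,x$. Since $\mathbb E|\zeta_x|^2=\rho+1$, its law is tight in $H^{-1}_{\rm loc}(\mathbb R^2)$. Let $\phi$ be a subsequential limit.

For a smooth compactly supported $f$, Eq. (5) shows that

$$\Phi\sum_xf(\sqrt\Phi x)\,\Phi^{-1/2}(Q\zeta)_x\to0$$

in mean square. Indeed, the normally ordered part is $O(\nu(Q^\dagger Q)/\Phi)$, and summation by parts gives $\hbar=O(\Phi)$. It follows that $(\partial_2-i\partial_1+z_2)\phi=0$ in the sense of distributions. Therefore

$$\phi(z)=e^{-z_2^2/2}\mathcal F(z_1+iz_2),\qquad\mathcal F\ \text{entire}.\tag{17}$$

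Now average $\zeta$ against a smooth probability density supported within distance $\delta$ of $z$. By (5) and (16), the result differs from $\phi^R_x$, at $x=\lfloor z/\sqrt\Phi\rfloor$, by $O(\delta^2+R^{-2})+o(1)$ in mean square. Let $R\to\infty$ and $\delta\to0$. Lemma 2 shows that the finite-dimensional laws of $m_{\lfloor z/\sqrt\Phi\rfloor}$ converge to those of $|\phi(z)|^2$.

Thus $|\phi|^2$ is stationary on $\mathbb R^2$. It has mean $\rho$ by uniform integrability, and variance at most $\liminf q_{\rm EA}$ by Fatou's lemma. Inequality (A2) of the Appendix gives the first claim.

For the stiffness, take $\chi(z)={\rm Re}\{z/(e^{i\Phi}-1)\}$ in Lemma 3. Then $\theta(z)=1-{\rm Re}\,z$ and $\|\chi\|_1\le C/\alpha$. We have $\theta^2\le2\theta$ and $\theta(e^{-i\Phi}z)\le2\theta(z)+\Phi^2$. Therefore

$$\theta(u)^2v+v^\dagger\theta(u)^2\le\theta(u)^2+\theta(e^{-i\Phi}u)^2\le3(4-h)+2\Phi^2 .$$

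Take the right side as $Z$. Equations (4), (10) and (11) give the second claim. ∎

**Corollary.** *For fixed $\rho$, $D/U>0$ and $T/U$, there is an $\alpha_0>0$ with the following property. For every rational $0<\alpha<\alpha_0$, every $J\ge U/\alpha^3$ and every admissible $L$,*

$$q_{\rm EA}>0.15\,\rho^2\qquad\text{and}\qquad f_s<10^{-2}.$$

Indeed, a sequence of counterexamples with $\alpha\to0$ would contradict Theorem 2. At unit filling, both criteria of Sec. IV B thus hold on an entire half-line of $J/U$. At zero flux the EAOP criterion fails at all sufficiently large $J/U$, by Theorem 1.

## VI. CONCLUSIONS

At fixed filling, an artificial gauge field changes the large-hopping limit of the DBHM. Without it, the frozen density fluctuations disappear. With it, any nonzero disorder freezes them at the value $(\beta_\alpha-1)\rho^2$, at zero and at finite temperature. This value is positive for $0<\alpha\le1/4$ and for $\alpha=1/3$. In a weak field the superfluid fraction is also small. The finite enlargement found in mean-field theory [8] is thereby strengthened to an unbounded one in the exact model. The value $\rho^2/6$ at quarter flux is a prediction for quantum gas microscopes.

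These statements concern the order parameters. We have not shown that the stiffness vanishes exactly, or that the one-body density matrix decays. At $\alpha=1/4$ the state may well remain superfluid, in which case the EAOP alone would misidentify it, in line with the caution of Ref. [7]. We have also not determined whether the large-hopping domain joins the BG at small hopping, or whether the frozen pattern is amorphous at long distances. For the other rational fluxes in $(1/4,1/2)$, Theorem 1 reduces the question of enhancement to the finite-dimensional problem (2).

## APPENDIX

### 1. The Abrikosov ratio at simple fluxes

For a normalized $q$-periodic vector $c$, put $A_c(k,n)=\sum_jc_j^*c_{j+k}e^{i\Phi nj}$, with $k,n$ taken modulo $q$. Then $A_c(0,0)=1$ and $\sum|A_c|^2=q$. Parseval's identity applied to (7) gives

$$\frac{[\,|\phi|^4]}{[\,|\phi|^2]^2}=\sum_{k,n}|A_c(k,n)|^2\,|A_\psi(k,n)|^2 .\tag{A1}$$

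For $\alpha=0$ the function $\phi$ is constant. For $\alpha=1/2$ we have $\psi\propto(1,\sqrt2-1)$, and $c=(1,i)/\sqrt2$ gives constant $|\phi|$. In both cases $\beta_\alpha=1$.

For $\alpha=1/3$ we have $\psi\propto(1,r,r)$ with $r=(\sqrt3-1)/2$. Then $|A_\psi|^2$ equals $(2+\sqrt3)/8$ at $(\pm1,0)$ and $(0,\pm1)$, and $(2-\sqrt3)/8$ at $(\pm1,\pm1)$. Hence (A1) is at least $1+(2-\sqrt3)/4$. Equality holds for $c_j=e^{2\pi ij^2/3}/\sqrt3$.

For $\alpha=1/4$ we have $\psi\propto(1,r,r^2,r)$ with $r=\sqrt2-1$. Away from the origin, the nonzero values of $|A_\psi|^2$ are:

- $1/2$ at $(\pm1,0)$ and $(0,\pm1)$;
- $1/4$ at $(2,0)$ and $(0,2)$;
- $1/8$ at $(\pm1,\pm1)$.

Put $z_{1,2}=(c_0\pm c_2)/\sqrt2$, $z_{3,4}=(c_1\pm c_3)/\sqrt2$ and $a_i=|z_i|^2$. Substitution turns (A1) into

$$1+\tfrac12\sum_ia_i^2+4\Big\{({\rm Re}\,z_1^*z_2)^2+({\rm Re}\,z_3^*z_4)^2+({\rm Re}\,z_1^*z_3)^2+({\rm Im}\,z_2^*z_4)^2\Big\}.$$

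This equals $7/6$ at $z=(1,i,i,0)/\sqrt3$.

For the lower bound we may assume by continuity that all $a_i>0$. The braces have the form $\sum a_ia_j\sin^2\delta_{ij}$, summed around the cycle $1,2,4,3$. The four angles add to $\pi/2$ modulo $\pi$, so $\sum|\sin\delta_{ij}|\ge1$.

Put $\tau=a_1+a_4$, $\tau'=1-\tau$, $x=a_1a_4$ and $y=a_2a_3$. By the Cauchy-Schwarz inequality, the braces are at least $1/\sum(a_ia_j)^{-1}=xy/(\tau\tau')$. Thus (A1) exceeds one by at least

$$\frac{4xy}{\tau\tau'}+\frac{\tau^2+\tau'^2}2-x-y,\qquad0\le x\le\frac{\tau^2}4,\quad0\le y\le\frac{\tau'^2}4 .$$

This expression is affine in each of $x$ and $y$, so its minimum is at a corner. The corner values are

$$\frac{\tau^2+\tau'^2}2,\qquad\frac{\tau^2}4+\frac{\tau'^2}2,\qquad\frac{\tau^2}2+\frac{\tau'^2}4,\qquad\frac{1-\tau\tau'}4 .$$

Each is at least $1/6$. Hence $\beta_{1/4}=7/6$.

### 2. Positivity for $0<\alpha\le1/4$

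If $\beta_\alpha=1$, some $\phi\in\ker K$ has $|\phi|=1$. Let $\gamma\in[-\pi,\pi]$ be its gauge-invariant phase difference on an oriented bond, chosen to be odd under reversal. The equation $h\phi=\lambda\phi$ says that $\sum\cos\gamma=\lambda$ over the four bonds at each site.

The clockwise sum of $\gamma$ around a plaquette equals $\Phi$ modulo $2\pi$, and these sums add to zero on the torus. One of them is therefore at most $\Phi-2\pi\le-3\pi/2$. Two adjacent sides of that plaquette have $|\gamma|+|\gamma'|\ge3\pi/4$. At their common corner,

$$\lambda\le2+\cos\gamma+\cos\gamma'\le2+2\cos(3\pi/8)<2.77 .$$

However, for $\Phi\le\pi/2$ the trial vector $(1,5,13,5,1)$ on $y=-2,\dots,2$ gives $\lambda\ge614/221>2.77$ in (8). This contradiction completes the proof of the Proposition.

### 3. Stiffness values

The entries of Table I for $q\le4$ follow from the vectors $\psi$ above. For $\alpha=1/12$, the ratios $r_y=\psi_y/\psi_{y-1}$ satisfy

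$$r_6=\frac2{\lambda+2},\qquad r_y=\frac1{\lambda-2\cos\Phi y-r_{y+1}} .$$

By (10), $\lambda>3.5$. Hence $r_6,\dots,r_1$ are at most $0.37,\,0.21,\,0.24,\,0.31,\,0.46,\,0.77$. Since $\psi_0\le1$ and $\psi_7=\psi_5$, we obtain $q^2/\Sigma\le72\,\psi_5\psi_6<10^{-3}$.

### 4. Density variance in the lowest Landau level

Let $\phi$ have the form (17), and let $|\phi|^2$ be stationary with mean $\rho$ and finite variance $V$. We need the auxiliary bound

$$V\ge\frac{7-\sqrt{33}}8\,\rho^2 .\tag{A2}$$

It combines the absence of odd relative angular momenta for bosons [16] with the linear-programming method of Cohn and Elkies [17]. The triangular Abrikosov lattice has $V\approx0.1596\rho^2$ [18], so (A2) loses less than 2%.

Identify $r\in\mathbb R^2$ with a complex number. By (17),

$$\mathcal C(r)=\mathbb E\,|\phi(r/2)|^2|\phi(-r/2)|^2=e^{-|r|^2/4}\,\mathbb E\big|e^{r^2/8}\mathcal F(r/2)\mathcal F(-r/2)\big|^2 .$$

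The function inside the last modulus is entire, even, and locally bounded in mean square. Thus $\mathcal C$ is smooth, and the angular average of $e^{|r|^2/4}\mathcal C$ contains only even powers of $|r|^2$.

By Bochner's theorem, $\mathcal C(r)=\rho^2+\int e^{ik\cdot r}d\Xi(k)$, where $\Xi\ge0$ has total mass $V$ and finite moments. The Laguerre polynomials satisfy $e^tJ_0(2\sqrt{ty})=\sum_jL_j(y)t^j/j!$. Taking $t=|r|^2/4$ and $y=|k|^2$ gives

$$\int L_1(|k|^2)\,d\Xi=\int L_3(|k|^2)\,d\Xi=-\rho^2 .$$

Put $y_0=(9+\sqrt{33})/2$ and $c=6/(y_0\sqrt{33})$. Comparing coefficients shows that, for $y\ge0$,

$$cL_3(y)-(1+c)L_1(y)=y_0-1-\frac c6(y-y_0)^2(y+\sqrt{33})\le y_0-1 .$$

Integration against $\Xi$ gives $\rho^2\le(y_0-1)V$, which is (A2).
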